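\documentclass[11pt]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\poly}{\operatorname{Pol}}
\newcommand{\idem}{\operatorname{id}}
\newcommand{\schub}[1]{\mathfrak S_{#1}}
\newcommand{\forest}[1]{\mathfrak P_{#1}}
\newcommand{\slide}[1]{\mathfrak F_{#1}}
\newcommand{\red}[1]{\operatorname{Red}(#1)}
\newcommand{\des}[1]{\operatorname{Des}(#1)}
\newcommand{\last}[1]{\operatorname{Last}(#1)}
\newcommand{\rope}[1]{\mathsf R_{#1}}
\newcommand{\tope}[1]{\mathsf T_{#1}}
\newcommand{\dope}[1]{\mathsf D_{#1}}
\newcommand{\zope}{\mathsf Z}
\newcommand{\mzope}{\mathsf Z^{\underline m}}
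\newcommand{\sfx}{\mathsf x}
\newcommand{\nil}{\mathbf 0}

\title{Schubert polynomial expansions from a Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Divided differences, creation operators, Schubert polynomials,
forest polynomials, slide polynomials}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nadeau, Spink and Tewari that
constructs the Schubert polynomials by a monomial positive sum over reduced
words. We show that their creation operators solve every compatible system
$\partial_if=f_i$, by examining the last equation that could fail. This
replaces the operators $\partial_w$, the Lehmer code and the rank count of the
original proof, and it needs no top polynomial or combinatorial model. Forest
and slide polynomials are treated in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}

Write $\poly=\ZZ[x_1,x_2,\ldots]$ and $\poly_n=\ZZ[x_1,\ldots,x_n]$, and let
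$\poly^+$ consist of the polynomials with zero constant term. The group
$S_\infty$ generated by the transpositions $s_i=(i,i+1)$ permutes the
variables, and the divided differences are the operators
\[
\partial_if=\frac{f-s_if}{x_i-x_{i+1}}.
\]
For $w\in S_\infty$, let $\ell(w)$ be its length, $\red w$ its set of reduced
words, and $\des w=\{i\mid w(i)>w(i+1)\}$. Put $w/i=ws_i$ if $i\in\des w$, and
$w/i=\nil$ otherwise. Here $\nil$ is an extra symbol with $\nil/i=\nil$, and a
polynomial indexed by $\nil$ is always zero. The Schubert polynomials of
Lascoux--Sch\"utzenberger \cite{LS82} are the homogeneous solutions of
\begin{equation}\label{eq:dual}
\schub{\idem}=1,\qquad
\partial_i\schub w=\schub{w/i}\quad\text{for all }w\in S_\infty,\ i\ge1.
\end{equation}
This system is overdetermined, so one has to prove that it has a solution.

The classical construction applies divided differences to the monomial
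$x_1^{n-1}\cdots x_{n-1}$ and checks that the outcome does not depend on $n$;
see \cite{Mac91}. It does not show that the coefficients are nonnegative.
Fomin--Stanley \cite{FS94} and Fomin--Kirillov \cite{FK96} write down a product
in the nil-Coxeter algebra and verify the divided difference equations with the
Yang--Baxter equation. This gives existence together with the pipe dream formula
\cite{BerBil93,BJS93}; see \cite{BGP} for a recent account.

The work closest to ours is that of Nadeau--Spink--Tewari \cite{NST}. It uses
the Bergeron--Sottile maps \cite{BS98}
\[
\rope if=f(x_1,\ldots,x_{i-1},0,x_i,x_{i+1},\ldots)
\]
and the operator $\zope=\idem+\rope1+\rope1^2+\cdots$ on $\poly^+$. We give a
new proof of its main theorem, in the form that includes existence
\cite[Theorem 1.1 and Corollary 3.2]{NST}.

\begin{thm}[Section~\ref{sec:schubert}]\label{thm:main}
Exactly one family of homogeneous polynomials satisfies \eqref{eq:dual}. It is
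given by the monomial positive expansion
\begin{equation}\label{eq:main}
\schub w=\sum_{(i_1,\ldots,i_k)\in\red w}
\zope x_{i_k}\rope{i_k}\cdots\zope x_{i_1}\rope{i_1}(1).
\end{equation}
\end{thm}

The proof in \cite{NST} has two parts. A telescoping identity shows that a
solution of \eqref{eq:dual} can only be \eqref{eq:main}. That part takes a few
lines, and we keep it (Lemma~\ref{lem:creation}). The real work is to show that
\eqref{eq:main} \emph{is} a solution. For this, \cite{NST} uses the operators
$\partial_w$, which depend on the Matsumoto--Tits theorem on reduced words. It
then expands an arbitrary polynomial in the candidate family, compares ranks
through the Lehmer code, and finishes with a saturation argument and duality.
We replace all of this by one local argument.

Our model is the Poincar\'e lemma for ordinary derivatives. Suppose that
$f_1,\ldots,f_n$ are homogeneous of degree $k-1$ and that
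$\frac{d}{dx_p}f_i=\frac{d}{dx_i}f_p$ for all $i,p$. Euler's identity says that
the only candidate for a primitive of degree $k$ is $f=\frac1k\sum x_if_i$. The
errors $e_i=\frac{d}{dx_i}f-f_i$ satisfy the same compatibility conditions as
the $f_i$, and also $\sum x_ie_i=0$. Differentiating this sum in $x_j$ gives
$ke_j=0$.

For divided differences the errors satisfy $\sum x_i\rope ie_i=0$. Let $e_j$ be
the last nonzero one. The commutation relations force $x_j$ to divide $e_j$,
and then a single braid relation forces $e_j=0$. This is
Proposition~\ref{prop:poincare}. Its statement can also be deduced from the
Schubert basis once that is available; we do not know an earlier source for the
direct proof. Table~\ref{table} compares the approaches.

\begin{table}[ht]
\centering\small
\caption{What each route to Theorem~\ref{thm:main} uses, besides the
nil-Coxeter relations and the telescoping identity}\label{table}
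\begin{tabular}{|l|l|}
\hline
\cite{LS82,Mac91}&Matsumoto--Tits, the staircase monomial, stability in $n$\\
\hline
\cite{FS94,FK96}&A product Ansatz in the nil-Coxeter algebra, Yang--Baxter
commutation\\
\hline
\cite{NST}&Matsumoto--Tits, the Lehmer code, a rank count, saturation\\
\hline
Section~\ref{sec:schubert}&The last nonzero error\\
\hline
\end{tabular}
\end{table}

\subsection{Outline of the paper}
Section~\ref{sec:dd} collects three elementary facts, and
Section~\ref{sec:schubert} proves Theorem~\ref{thm:main}. The later sections
play no part in that proof. They recover the other principal results of
\cite{NST}: forest polynomials in Section~\ref{sec:forest}, the formula for
slide coefficients in Section~\ref{sec:slide}, and the abstract existence
criterion in Section~\ref{sec:code}.

\section{Divided differences and creation operators}\label{sec:dd}

\subsection{Relations}
The kernel of $\partial_p$ consists of the polynomials symmetric in
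$x_p,x_{p+1}$. A polynomial whose last variable is $x_p$ does not have this
symmetry. Hence
\begin{equation}\label{eq:last}
g\in\poly_n\iff\partial_pg=0\text{ for all }p>n.
\end{equation}

Next, for $|i-p|\ge2$ we have the standard relations \cite[Chapter II]{Mac91}
\begin{equation}\label{eq:rel}
\partial_i^2=0,\qquad\partial_p\partial_i=\partial_i\partial_p,\qquad
\partial_i\partial_{i+1}\partial_i=\partial_{i+1}\partial_i\partial_{i+1}.
\end{equation}
The first two are immediate. Each side of the third expands to the
antisymmetrization in $x_i,x_{i+1},x_{i+2}$ divided by their Vandermonde
determinant. Permutations obey the same rules:
\begin{equation}\label{eq:relw}
w/i/i=\nil,\qquad w/i/p=w/p/i,\qquad w/i/(i+1)/i=w/(i+1)/i/(i+1).
\end{equation}
In the third, each side reverses the entries $w(i),w(i+1),w(i+2)$ if they are
decreasing, and is $\nil$ otherwise.

\subsection{Creation operators}
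Every element of $\poly^+$ is killed by a power of $\rope1$. So $\zope$ is well
defined on $\poly^+$, preserves degrees, and is inverse to $\idem-\rope1$. The
next identity, due to \cite{NST}, is what is meant by calling the
$\zope x_i\rope i$ \emph{creation operators}.

\begin{lem}\label{lem:creation}
We have $\sum_ix_i\rope i\partial_i=\idem-\rope1$. Consequently
$\sum_i\zope x_i\rope i\partial_i=\idem$ on $\poly^+$.
\end{lem}
\begin{proof}
Substitution gives $x_i\rope i\partial_if=\rope{i+1}f-\rope if$. The sum
telescopes, and $\rope Nf=f$ for large $N$.
\end{proof}

\section{Schubert polynomials}\label{sec:schubert}

\subsection{A Poincar\'e lemma for $\partial_i$}

\begin{defn}
A sequence of polynomials $(f_i)_{i\ge1}$, almost all zero, is \emph{closed} if
for all $i$ and all $p\ge i+2$
\[
\partial_if_i=0,\qquad\partial_pf_i=\partial_if_p,\qquad
\partial_i\partial_{i+1}f_i=\partial_{i+1}\partial_if_{i+1}.
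\]
\end{defn}

By \eqref{eq:rel}, the sequence $(\partial_if)$ is closed for every polynomial
$f$. The converse holds too.

\begin{prop}\label{prop:poincare}
If $(f_i)$ is closed, then $f=\zope\sum_ix_i\rope if_i$ satisfies
$\partial_if=f_i$ for all $i$.
\end{prop}
\begin{proof}
The errors $e_i=\partial_if-f_i$ form a closed sequence, and
Lemma~\ref{lem:creation} gives
\begin{equation}\label{eq:errors}
\sum_ix_i\rope ie_i=(\idem-\rope1)f-\sum_ix_i\rope if_i=0.
\end{equation}
Suppose that some error is nonzero, and let $e_j$ be the last such. We have
$\partial_pe_i=\partial_ie_p=0$ whenever $p>j$ and $p\ge i+2$. By
\eqref{eq:last}, this gives $e_j\in\poly_{j+1}$ and $e_i\in\poly_j$ for $i<j$.

For $i<j$ the map $\rope i$ sends $\poly_j$ into $\poly_{j-1}$, so the $i$th
term of \eqref{eq:errors} does not involve $x_j$. Hence neither does the
remaining term $x_j\rope je_j$. This forces $\rope je_j=0$.

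Write $x,y,z$ for $x_j,x_{j+1},x_{j+2}$ and $e_j=e(x,y)$, suppressing the
earlier variables. Since $\partial_je_j=0$, the polynomial $e$ is symmetric, so
$e(x,0)=e(0,x)=\rope je_j=0$. Since
$\partial_j\partial_{j+1}e_j=\partial_{j+1}\partial_je_{j+1}=0$, the polynomial
\[
\partial_{j+1}e_j=\frac{e(x,y)-e(x,z)}{y-z}
\]
is symmetric in $x,y$ as well. Setting $z=0$ shows that $e(x,y)/y$ is
symmetric, that is, $e(x,y)/y=e(x,y)/x$. Thus $e=0$, a contradiction.
\end{proof}

\subsection{The expansion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\schub w$ by \eqref{eq:main}. It is homogeneous of degree $\ell(w)$.
Its coefficients are nonnegative because each $\rope i$ sends a monomial to a
monomial or to zero. Sorting reduced words by their last letter shows that
\eqref{eq:main} is equivalent to $\schub\idem=1$ together with
\begin{equation}\label{eq:rec}
\schub w=\zope\sum_ix_i\rope i\schub{w/i}\qquad(w\ne\idem).
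\end{equation}

We prove \eqref{eq:dual} by induction on $\ell(w)$; it is clear for $w=\idem$.
For $w\ne\idem$ put $f_i=\schub{w/i}$. The induction hypothesis gives
\[
\partial_pf_i=\schub{w/i/p},\qquad
\partial_q\partial_pf_i=\schub{w/i/p/q}\qquad\text{for all }i,p,q.
\]
So \eqref{eq:relw} says that $(f_i)$ is closed. By \eqref{eq:rec} and
Proposition~\ref{prop:poincare}, $\partial_i\schub w=\schub{w/i}$ for all $i$.

Conversely, in any homogeneous solution of \eqref{eq:dual}, the divided
differences along a reduced word of $w$ send $\schub w$ to $1$. Hence
$\schub w\in\poly^+$ for $w\ne\idem$, and Lemma~\ref{lem:creation} gives
\eqref{eq:rec}. This proves uniqueness.
\end{proof}

\begin{eg}
For $w=1432$ the nonzero terms of the closed sequence are
$f_2=\schub{1342}=x_1x_2+x_1x_3+x_2x_3$ and
$f_3=\schub{1423}=x_1^2+x_1x_2+x_2^2$. Then
\[
x_2\rope2f_2+x_3\rope3f_3=x_1x_2^2+x_1^2x_3+x_1x_2x_3+x_2^2x_3.
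\]
Applying $\zope$ adds the term $\rope1(x_2^2x_3)=x_1^2x_2$ and yields
$\schub{1432}$.
\end{eg}

\subsection{The Schubert basis}
The rank count in \cite{NST} also shows that the $\schub w$ form a basis. This
is not part of Theorem~\ref{thm:main}, but it too can be proved without
counting.

\begin{prop}
The $\schub w$ with $\des w\subseteq\{1,\ldots,d\}$ form a $\ZZ$-basis of
$\poly_d$.
\end{prop}
\begin{proof}
They lie in $\poly_d$ by \eqref{eq:last}. If $(i_1,\ldots,i_k)\in\red w$ and
$\ell(v)=k$, then $\partial_{i_1}\cdots\partial_{i_k}\schub v=\delta_{v,w}$. So
all Schubert polynomials are linearly independent.

For spanning, let $f\in\poly_d$ be homogeneous and nonconstant, with last
variable $x_j$. We induct on the degree (for all $d$ at once), and then on $j$.
Write $\partial_jf=\sum c_v\schub v$ with all $c_v\ne0$. By \eqref{eq:rel},
this polynomial is killed by $\partial_j$, by $\partial_j\partial_{j+1}$, and
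by $\partial_p$ for $p\ge j+2$. These operators send distinct Schubert
polynomials to distinct Schubert polynomials or to zero, so they kill each
$\schub v$ in the sum. Thus $w=vs_j$ satisfies $w/j=v$ and has no descent
$p\ge j+2$. It has no descent at $j+1$ either, since
$w(j)>w(j+1)>w(j+2)$ would give $v/(j+1)/j\ne\nil$. By \eqref{eq:last},
$f-\sum c_v\schub{vs_j}$ lies in $\poly_{j-1}$, and the induction applies.
\end{proof}

\section{Forest polynomials}\label{sec:forest}

Fix $m\ge1$ and put $\tope i=(\rope{i+1}^m-\rope i^m)/x_i$. Let $M$ be the
monoid with generators $a_1,a_2,\ldots$ and relations $a_pa_i=a_ia_{p+m}$ for
$p>i$. We use two facts from \cite{QDD}. First,
$\tope p\tope i=\tope i\tope{p+m}$ for $p>i$. Second, $M$ is the monoid of
indexed $(m+1)$-ary forests; in particular it is right-cancelative, and each
element has finitely many factorizations into generators.

Write $F/i=G$ if $F=Ga_i$, and $F/i=\nil$ if there is no such $G$. Then
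$F/i/p=F/(p+m)/i$ for $p>i$. Let $\mzope=\sum_{r\ge0}\rope1^{mr}$ be the
inverse of $\idem-\rope1^m$ on $\poly^+$.

\begin{thm}[{\cite[Theorems 4.1 and 4.4]{NST}}]
Exactly one family of homogeneous polynomials satisfies $\forest1=1$ and
$\tope i\forest F=\forest{F/i}$ for all $F\in M$ and $i\ge1$, namely
\[
\forest F=\sum_{F=a_{i_1}\cdots a_{i_k}}\mzope x_{i_k}\cdots\mzope x_{i_1}(1).
\]
\end{thm}
\begin{proof}
Telescoping gives $\sum x_i\tope i=\idem-\rope1^m$, and uniqueness follows as
before. If $x_p$ is the last variable of $g$, then
$\tope pg=(g-g|_{x_p=0})/x_p\ne0$. So \eqref{eq:last} holds with $\tope p$ in
place of $\partial_p$.

Define $\forest F$ by the formula, and induct on the length of $F\ne1$. The
errors $e_i=\tope i\forest F-\forest{F/i}$ satisfy $\sum x_ie_i=0$ and, by
induction, $\tope pe_i=\tope ie_{p+m}$ for $p>i$. Suppose that $e_j$ is the
last nonzero error. Then $\tope pe_i=0$ for $i<j\le p$, so $e_i\in\poly_{j-1}$
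for $i<j$. Hence $x_je_j\in\poly_{j-1}$, which is impossible.
\end{proof}

\section{Slide polynomials}\label{sec:slide}

Let $b=(b_1\le\cdots\le b_k)$ be a sequence of positive integers. A sequence
$1\le t_1\le\cdots\le t_k$ is \emph{compatible} with $b$ if $t_r\le b_r$ for
all $r$, and $t_r<t_{r+1}$ whenever $b_r<b_{r+1}$. The slide polynomial
$\slide b$ of \cite{AssSea17} is the sum of $x_{t_1}\cdots x_{t_k}$ over these
sequences. Following \cite{NST}, put
\[
\dope if=\frac{f(x_1,\ldots,x_i,0,0,\ldots)
-f(x_1,\ldots,x_{i-1},0,x_i,0,\ldots)}{x_i}.
\]
The possibility of checking \eqref{eq:slide} below by hand is pointed out in
\cite{NST}. After that check, looking at the last variable makes creation
operators unnecessary.

\begin{thm}[{\cite[Theorem 1.2]{NST}}]
If $f$ is homogeneous of degree $k$, then
\[
f=\sum_{1\le b_1\le\cdots\le b_k}(\dope{b_1}\cdots\dope{b_k}f)\,\slide b.
\]
\end{thm}
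\begin{proof}
We first show that
\begin{equation}\label{eq:slide}
\dope i\slide b=\delta_{i,b_k}\slide{b_1,\ldots,b_{k-1}}.
\end{equation}
In the numerator of $\dope i\slide b$, the monomials free of $x_i$ cancel. The
others come from compatible sequences $(u,i^r)$ in the first term and
$(u,(i+1)^r)$ in the second, where $r\ge1$ and the entries of $u$ are less than
$i$. In both cases compatibility forces the last $r$ entries of $b$ to agree.
So the two conditions differ only in that one asks for $i\le b_k$ and the other
for $i+1\le b_k$. Everything therefore cancels unless $b_k=i$, in which case
the compatible sequences ending in $i$ remain. Deleting their last entry is a
bijection onto the sequences compatible with $(b_1,\ldots,b_{k-1})$, which
proves \eqref{eq:slide}.

The sum in the theorem is finite, since $\dope i$ kills $\poly_{i-1}$ and has
image in $\poly_i$. Let $g$ be the difference of the two sides. By
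\eqref{eq:slide}, $\dope{b_1}\cdots\dope{b_k}g=0$ for every weakly increasing
$b$. But if $x_j$ is the last variable of a polynomial $h$, then
$\dope jh=(h-h|_{x_j=0})/x_j$ is a nonzero element of $\poly_j$. If $g\ne0$,
doing this $k$ times gives $b_k\ge\cdots\ge b_1$ with
$\dope{b_1}\cdots\dope{b_k}g\ne0$. So $g=0$.
\end{proof}

\section{Code maps}\label{sec:code}

The three families above were obtained without the abstract criterion of
\cite{NST}. For completeness we prove that criterion too. Its hypothesis is a
counting condition, and here the idea of comparing sizes remains that of
\cite{NST}. Our only change is to use the code map to build a square matrix,
so that one determinant replaces the rank and saturation steps.

Let $M$ be a right-cancelative partial monoid, graded by $\ell$ and generated
by elements $a_1,a_2,\ldots$ of degree $1$. Define $w/i$ as in
Section~\ref{sec:forest}, and put $\last w=\{i\mid w/i\ne\nil\}$. Let
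$w\mapsto X_w$ be a representation on $\poly$, with undefined products acting
as zero, such that $X_i=X_{a_i}$ has degree $-1$ and kills $\poly_{i-1}$. Every
divided difference pair of \cite{NST} has this form.

\emph{Creation operators} are linear maps $Y_i$ of degree $1$ with
$\sum Y_iX_i=\idem$ on $\poly^+$. A \emph{code map} is an injection
$w\mapsto\sfx^{c(w)}$ from $M$ to the monomials, such that $\sfx^{c(w)}$ has
degree $\ell(w)$ and, for $w\ne1$, last variable $x_{\max\last w}$. Its
existence makes the sets $\last w$, and hence the sets of factorizations,
finite.

\begin{thm}[{\cite[Theorem 2.20]{NST}}]
If creation operators and a code map exist, then the code map is bijective, and
\[
S_w=\sum_{w=a_{i_1}\cdots a_{i_k}}Y_{i_k}\cdots Y_{i_1}(1)
\]
is the unique homogeneous family with $S_1=1$ and $X_iS_w=S_{w/i}$. The $S_w$
with $\sfx^{c(w)}\in\poly_d$ form a basis of $\poly_d$, and all the $S_w$ form
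a basis of $\poly$.
\end{thm}
\begin{proof}
For $f$ homogeneous of degree $k$, applying the creation identity $k$ times
gives
\begin{equation}\label{eq:taylor}
f=\sum_{\ell(w)=k}(X_wf)\,S_w.
\end{equation}
Let $V$ be the degree $k$ part of $\poly_d$. If $\ell(w)=k$ and
$\sfx^{c(w)}\notin V$, then $X_w=X_{w/i}X_i$ for some $i>d$, so $X_w$ kills
$V$. Thus
\[
\Theta f=\sum_{\ell(w)=k}(X_wf)\,\sfx^{c(w)}
\]
is an endomorphism of the finite rank lattice $V$. By \eqref{eq:taylor} it has
a left inverse: send $\sfx^{c(w)}$ to $S_w(x_1,\ldots,x_d,0,\ldots)$ and any
other monomial to $0$. So $\det\Theta=\pm1$, and $\Theta$ is invertible.

In particular every monomial of $V$ is some $\sfx^{c(w)}$. Its preimage $f$
has $X_vf=\delta_{v,w}$ for all $v$ of degree $k$, so $f=S_w$ by
\eqref{eq:taylor}. This proves bijectivity and the basis statements. For
$k\ge1$, applying \eqref{eq:taylor} to $X_iS_w$ gives
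\[
X_iS_w=\sum_{\ell(v)=k-1}(X_vX_iS_w)\,S_v=S_{w/i}.
\]
Uniqueness follows from the creation identity, as in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
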